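# Stable Fixed Points and Quartic Invariants in $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

### The sharp form of Dzyaloshinskii's conjecture

**Abstract.** Dzyaloshinskii conjectured that the renormalization group flow in $4-\varepsilon$ dimensions has no stable fixed point if the irreducible symmetry group of the order parameter has more than three quartic invariants. Grinstein and Mukamel, and Michel, showed that this fails for the group imposed on the model. A fixed point may have more symmetry than the model, however, so the question remains for the symmetry group of the fixed point itself. We show that the bound three does hold in this sense throughout Michel's family. We then construct stable, fully interacting fixed points whose full symmetry group is a finite, absolutely irreducible subgroup of $O(N)$ with at least $cN$ quartic invariants. The main ingredients are an abstract stability theorem for permutation groups with one dominant irreducible constituent, and a series of coverings of a finite affine plane. Conversely, an irreducible group with more than $18N$ quartic invariants has no stable fixed point. So the largest number of invariants compatible with stability is of order exactly $N$. We end with further series, which realize every number $I_4\ge2$ of invariants.

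## 1 Introduction

Since the work of Brézin, Le Guillou and Zinn-Justin [1], continuous phase transitions with an $N$-component order parameter have been studied through a quadratic vector field on the space of quartic forms on $\mathbb R^N$, the one-loop beta function. One restricts this vector field to the forms invariant under an irreducible group $G\subset O(N)$ and looks for a stable zero. If there is none, the transition is expected to be of first order. The restricted problem has as many unknowns as $G$ has independent quartic invariants. It is therefore natural to ask how large this number $I_4(G)$ can be when a stable zero exists.

Stable fixed points with irreducible symmetry and no cubic invariant have been classified for $N=4$ by Toledano, Michel, Toledano and Brézin [10], and for $N=5$ by Rong and Rychkov [8]. The standard anisotropic series (cubic, tetrahedral, bifundamental and "MN") all have $I_4=2$, see [7, 9]. Rong and Rychkov [8, §2] note how few stable examples with three or more invariants are known, and refer to a series of Michel [5, 6]. We know of no earlier stable fixed point whose full symmetry group is irreducible and has four or more quartic invariants.

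In this paper we determine the order of growth of the largest possible number of invariants. Section 2 states the problem, and Section 3 examines Michel's series (Theorem A). Sections 4 to 7 construct a new series in which the number of invariants grows linearly with $N$ (Theorems B and C). Section 8 shows that faster growth is impossible (Theorem D). Section 9 gives examples of moderate dimension.

## 2 The Dzyaloshinskii conjecture

Let $\mathcal Q$ be the space of real symmetric tensors $\lambda_{ijkl}$ on $\mathbb R^N$, with scalar product $\lambda_{ijkl}\mu_{ijkl}$. Repeated indices $i,\dots,n$ are summed. We identify $\lambda$ with the form $V(\phi)=\frac1{24}\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l$. After scaling out $\varepsilon$, the one-loop beta function is
$$\beta(\lambda)_{ijkl}=-\lambda_{ijkl}+\lambda_{ijmn}\lambda_{mnkl}+\lambda_{ikmn}\lambda_{mnjl}+\lambda_{ilmn}\lambda_{mnjk},\tag{1}$$
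or equivalently $\beta(V)=-V+\frac12\sum_{a,b}(\partial_a\partial_bV)^2$. Its zeros are called *fixed points*.

Tensors $\lambda,\mu$ define self-adjoint operators $\Lambda,M$ on the space of symmetric matrices, by $(\Lambda S)_{ij}=\lambda_{ijkl}S_{kl}$ and likewise for $M$. The map $\beta$ is $O(N)$-equivariant and is the gradient of $-\frac12\operatorname{tr}\Lambda^2+\operatorname{tr}\Lambda^3$ (Wallace and Zia [11]). Hence $D\beta(\lambda)$ is self-adjoint, and
$$\langle\mu,D\beta(\lambda)\mu\rangle=-\operatorname{tr}M^2+6\operatorname{tr}(\Lambda M^2).\tag{2}$$

For a closed subgroup $G\subset O(N)$ put $I_4(G)=\dim\mathcal Q^G$. We use the following terms.

* A fixed point $\lambda\in\mathcal Q^G$ is *$G$-stable* if (2) is positive definite on $\mathcal Q^G$, and *weakly $G$-stable* if it is positive semidefinite there.
* The *symmetry group* $G_\lambda$ is the isotropy subgroup of $\lambda$ in $O(N)$. We call $\lambda$ *stable* if it is $G_\lambda$-stable. Every $G$-stable fixed point is stable.
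* A fixed point is *fully interacting* if $V$ is not a sum of forms on the two summands of a nontrivial orthogonal decomposition of $\mathbb R^N$.

The conjecture going back to Dzyaloshinskii [2] is the following.

> **(DC)** If $G$ is irreducible and has a $G$-stable fixed point, then $I_4(G)\le3$.

It was refuted by Grinstein and Mukamel [3] and by Michel [5, 6], with models having arbitrarily many invariants. But a fixed point can stay stable when $G$ is replaced by a subgroup with more invariants, and this produces no new critical behaviour. The statement that concerns the fixed points themselves is weaker. We call it the intrinsic Dzyaloshinskii conjecture.

> **(IDC)** If $\lambda$ is a stable fixed point and $G_\lambda$ is irreducible, then $I_4(G_\lambda)\le3$.

We shall see that Michel's family satisfies (IDC), that (IDC) is nevertheless false, and that the correct bound in both statements is linear in $N$.

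## 3 Fixed points for Michel's family

### 3.1 The groups

We follow the description in [9, §3.3]. Let $1\le d_0<d_1<\dots<d_k=N$, each number dividing the next. Partition the coordinates into nested blocks of these sizes. Michel's group is the iterated wreath product
$$G=O(d_0)\wr S_{d_1/d_0}\wr\dots\wr S_{d_k/d_{k-1}}.$$
A basis of $\mathcal Q^G$ is given by the $k+1$ forms $\sum_B\big(\sum_{a\in B}\phi_a^2\big)^2$, where $B$ runs over the blocks of one size $d_j$.

### 3.2 The invariant structure

A quartic form invariant under all sign changes can be written as
$$V_g=\tfrac18\sum_{a,b}g_{ab}\phi_a^2\phi_b^2$$
with a symmetric matrix $g$. Its tensor has $\lambda_{aaaa}=3g_{aa}$ and $\lambda_{aabb}=g_{ab}$ for $a\ne b$. Up to permutation of the indices, all other entries vanish. We have
$$\partial_a\partial_bV_g=\tfrac12\delta_{ab}\sum_cg_{ac}\phi_c^2+g_{ab}\phi_a\phi_b .$$
If all diagonal entries of $g$ equal $u$, squaring and summing gives
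$$\beta(g)=-g+g^2+4ug+4\,g\circ g,\tag{3}$$
where $\circ$ is the entrywise product.

For later use, let $P\subset S_N$ be transitive. Let $\mathbb Z_2\wr P$ be the group generated by $P$ and all sign changes. A matrix commuting with this group is diagonal with equal entries, so the group is absolutely irreducible. It contains $-I$ and hence has no cubic invariant. Its quartic invariants are the $V_g$ with $g$ commuting with $P$. Thus
$$I_4(\mathbb Z_2\wr P)=\text{the number of $P$-orbits on unordered pairs }\{a,b\},\ a=b\text{ allowed}.\tag{4}$$

### 3.3 Stability

Let $\lambda$ be $G$-stable and $\mu$ weakly $G$-stable. Since $\beta$ is quadratic,
$$0=\beta(\lambda)-\beta(\mu)=\tfrac12\big(D\beta(\lambda)+D\beta(\mu)\big)(\lambda-\mu),$$
and so $\lambda=\mu$. This is a form of Michel's uniqueness theorem [5]. It therefore suffices to exhibit one weakly $G$-stable fixed point.

Write $g=\sum_jc_jJ_j$, where $J_j$ is block diagonal with all-ones blocks of size $d_j$. For $i\le j$ we have $J_iJ_j=d_iJ_j$ and $J_i\circ J_j=J_i$. By (3), the $j$-th component of $\beta$ is $c_j\kappa_j$, where
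$$\kappa_j=-1+(d_j+8)c_j+2\sum_{i<j}(d_i+2)c_i+12\sum_{i>j}c_i .$$
If $c_j=0$, the $j$-th row of the Jacobian has $\kappa_j$ on the diagonal and zeros elsewhere. There are three cases. In each, the coefficients not mentioned are zero.

1. If $d_0>4$, take $c_0=1/(d_0+8)$. Apart from the eigenvalue $1$, all eigenvalues equal $(d_0-4)/(d_0+8)$.
2. If $N\le4$, take $c_k=1/(N+8)$. Apart from the eigenvalue $1$, all eigenvalues equal $(4-N)/(N+8)$.
3. Otherwise there is an $i$ with $m=d_i\le4<m'=d_{i+1}$. Put
$$\Delta=(m+8)(m'-4)+12(4-m),\qquad c_i=\frac{m'-4}{\Delta},\qquad c_{i+1}=\frac{4-m}{\Delta}.$$
Then $\kappa_i=\kappa_{i+1}=0$, and every other $\kappa_j$ equals $\kappa=(4-m)(m'-4)/\Delta\ge0$. The remaining $2\times2$ block of the Jacobian has trace $1+\kappa$. It has the eigenvalue $1$, since $D\beta(\lambda)\lambda=\lambda$ at a fixed point. Its other eigenvalue is therefore $\kappa$.

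In all cases the point is weakly $G$-stable. In the first two cases its symmetry group has at most two quartic invariants. In the third it consists of $N/m'$ decoupled copies of one form. It is then invariant under $O(m)\wr S_{m'/m}\wr S_{N/m'}$, which has three quartic invariants if $m'<N$ and two if $m'=N$. We have proved the following.

**Theorem A.** *Let $G$ belong to Michel's family and let $\lambda$ be a $G$-stable fixed point. Then $I_4(G_\lambda)\le3$. If $\lambda$ is fully interacting, then $I_4(G_\lambda)\le2$.*

The same argument shows that the fixed points with $k+1$ nonzero couplings listed in [9, Table 1] are not $G$-stable for $k\ge2$.

## 4 Construction of groups

Let $p=31$ and $\mathbb A=\mathbb F_p^2$. Let $\Gamma$ be the incidence graph of this affine plane: its vertices are the points and the lines, and each point is joined to the lines through it. Its first Betti number is $\rho=(p-1)^2(p+1)$.

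For $n\ge2$ let $\pi:\Gamma_n\to\Gamma$ be the connected covering belonging to the kernel of $\pi_1(\Gamma)\to H_1(\Gamma;\mathbb Z/n)$. Its deck group has order $n^\rho$. A closed walk in $\Gamma$ lifts to a closed walk exactly when its $1$-chain vanishes modulo $n$. The kernel is a characteristic subgroup, so every automorphism of $\Gamma$ lifts to $\Gamma_n$.

We call the vertices of $\Gamma_n$ points and lines, according to their images. Let $X$ be the set of points. We identify a line $L$ with the set of its $p$ neighbours, which $\pi$ maps bijectively onto the line $\pi L\subset\mathbb A$. The *direction* of $L$ is the one-dimensional subspace parallel to $\pi L$. The lines of any one direction partition $X$.

Put $\Omega=X\times\mathbb A$ and $\zeta=e^{2\pi i/p}$. For a nonzero linear form $\xi$ on $\mathbb A$ and a line $L$ of direction $\ker\xi$, let
$$U(L,\xi)=\Big\{(x,y)\mapsto f(x)\zeta^{\xi(y)}\ \Big|\ \operatorname{supp}f\subset L,\ \sum_xf(x)=0\Big\}\subset\mathbb C^\Omega .$$
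These spaces are mutually orthogonal. Their sum $U$ is invariant under complex conjugation, so the orthogonal projection $E_n$ onto $U$ is a real matrix.

**Definition 1.** Let $P(n)$ be the group of all permutations of $\Omega$ which commute with $E_n$, and let
$$G(n)=\mathbb Z_2\wr P(n)\subset O(N),\qquad N=|\Omega|=p^4n^\rho .$$

**Theorem B.** *For $n\ge2$ the following hold.*

1. *The finite group $G(n)$ acts absolutely irreducibly on $\mathbb R^N$ and has no cubic invariant.*
2. *There is a stable, fully interacting fixed point whose symmetry group is exactly $G(n)$.*
3. *If $n$ is sufficiently large, then $I_4(G(n))\ge N/(2p^6)$.*

*In particular (IDC) is false, and it stays false if $3$ is replaced by any function that is $o(N)$.*

The fixed point will come from Theorem C, which is stated in the next section. To verify its hypotheses and to count invariants we need three lemmas on $\Gamma_n$.

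**Lemma 1.** *$\Gamma_n$ has no circuit of length at most $6$.*

*Proof.* Such a circuit would project to a closed walk of the same length without backtracking. Since $\Gamma$ has girth $6$, this walk is a circuit. Its chain has coefficients $\pm1$ and does not vanish modulo $n$. ∎

Call a map $s:X\to\mathbb A$ *admissible* if, for every line $L$ and all $x,x'\in L$, the vector $s(x)-s(x')$ lies in the direction of $L$. These maps are the analogue of the parallel redrawings of rigidity theory. They form an additive group, which contains $\pi$ and the constant maps. If $L$ has direction $\ker\xi$, then $\xi\circ s$ has a constant value $\xi(s(L))$ on $L$.

**Lemma 2.** *The homomorphisms $s\mapsto\xi(s(L))$ belonging to different pairs $(L,\xi)$ are different.*

*Proof.* The constant maps distinguish different forms $\xi$. So let $L\ne L'$ both have direction $\ker\xi$. If $\pi L\ne\pi L'$, take $s=\pi$.

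Suppose that $\pi L=\pi L'=\ell$. A walk from $L$ to $L'$ projects to a closed walk. Its chain modulo $n$ is a nonzero cycle $\gamma$, independent of the walk. The support of $\gamma$ has no vertex of degree one, so it contains a circuit. This circuit contains a line other than $\ell$ and two points on that line. One of these points, say $z$, is not on $\ell$. Since $z$ lies on the support of $\gamma$, every walk from $L$ to $L'$ meets $\pi^{-1}(z)$.

Delete the vertices $\pi^{-1}(z)$ from $\Gamma_n$ and let $C$ be the component of $L$. Then $L'\notin C$. Put
$$s(x)=\pi(x)-z\quad\text{for }x\in C,\qquad s(x)=0\quad\text{otherwise.}$$
On a line belonging to $C$ we have $s=\pi-z$, including at a point over $z$, where both sides vanish. On every other line $s=0$. So $s$ is admissible. Finally $\xi(s(L))\ne0$ because $z\notin\ell$, while $\xi(s(L'))=0$. ∎

The next proof uses harmonic cochains, in the manner of the standard realizations of crystal lattices by Kotani and Sunada [4].

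**Lemma 3.** *For large $n$, the graph $\Gamma_n$ has at most $p^6n^\rho$ automorphisms which map points to points.*

*Proof.* Orient all edges from point to line. Call a real function on the edges *harmonic* if its sum over the edges at each vertex is zero. On a finite graph the harmonic cochains form the orthogonal complement of the coboundaries $df$. Let $H$ be the space of harmonic cochains on $\Gamma$.

*Step 1. For large $n$, the space $\pi^*H$ consists of exactly those harmonic cochains on $\Gamma_n$ whose integral vanishes on every closed walk of length less than $n$.*

The projection of such a walk has a chain whose coefficients are divisible by $n$ and smaller than $n$ in modulus. This chain is zero, which gives one inclusion.

For the other, let $\Gamma_\infty$ be the covering of $\Gamma$ with deck group $H_1(\Gamma;\mathbb Z)=\mathbb Z^\rho$. Its fundamental group is the normal closure of the finitely many commutators of free generators of $\pi_1(\Gamma)$. Hence its cycles are spanned by closed walks of length at most some $n_0$. Let $n>n_0$, and let $\omega$ be a harmonic cochain on $\Gamma_n$ with the stated property. Its lift to $\Gamma_\infty$ is then a coboundary $df$.

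This lift is invariant under $n\mathbb Z^\rho$. So for $\gamma\in n\mathbb Z^\rho$ the difference $f(\gamma v)-f(v)$ is independent of $v$, and it is additive in $\gamma$. Choose $\omega_0\in H$ with the same periods on $n\mathbb Z^\rho$. Then $\omega-\pi^*\omega_0$ is a harmonic coboundary on $\Gamma_n$, hence zero.

*Step 2. The space $H$ separates the edges of $\Gamma$.*

Given distinct points $x,x'$ of $\mathbb A$, choose $z_1,z_2$ so that no three of the four points are collinear. The direct path from $x$ to $x'$ and the paths through $z_1$ and $z_2$ are edge-disjoint. Also, every line has more than two points. So $\Gamma$ stays connected when two edges $e\ne e'$ are removed.

If $\omega(e)=\omega(e')$ for all $\omega\in H$, then $1_e-1_{e'}=df$ for some $f$. By this connectedness $f$ is constant, a contradiction.

*Step 3.* By Step 1, an automorphism of $\Gamma_n$ mapping points to points preserves $\pi^*H$. By Step 2, two edges of $\Gamma_n$ have the same image exactly when all elements of $\pi^*H$ agree on them. So the automorphism induces a permutation of the edges of $\Gamma$.

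Two edges of $\Gamma$ share a point, or a line, exactly when they have lifts which do. Hence this permutation comes from a collineation of $\mathbb A$. We obtain a homomorphism to the collineation group $AGL_2(p)$, whose order is less than $p^6$. Its kernel is the deck group. ∎

## 5 The Abstract Stability Theorem

The following theorem produces a stable fixed point without solving the equations explicitly. Its hypotheses place no restriction on the number of invariants. The *graph* of a symmetric matrix $E$ has an edge between $a\ne b$ whenever $E_{ab}\ne0$.

**Theorem C (Abstract Stability Theorem).** *Let $E$ be an orthogonal projection of $\mathbb R^N$, and let $P$ be the group of all coordinate permutations commuting with $E$. Assume that*

1. *$\frac{29}{30}N\le\operatorname{rank}E<N$,*
2. *$P$ is transitive,*
3. *$P$ acts absolutely irreducibly on the image of $E$.*

*Then there is a stable fixed point $\lambda$, with positive definite form $V$, such that $G_\lambda=\mathbb Z_2\wr P$. If the graph of $E$ is connected, then $\lambda$ is fully interacting.*

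The proof is given in Section 7 and does not depend on Sections 4 and 6.

## 6 Proof of Theorem B

We need one more lemma.

**Lemma 4.** *$P(n)$ is transitive on $\Omega$ and acts irreducibly on the complex space $U$.*

*Proof.* We use two kinds of permutations of $\Omega$.

(a) For admissible $s$, take $(x,y)\mapsto(x,y+s(x))$. Composition with this map multiplies $U(L,\xi)$ by the scalar $\zeta^{\xi(s(L))}$.

(b) Let $\tilde\alpha$ be a lift of an affine bijection of $\mathbb A$ with linear part $\alpha_0$, and let $c\in\mathbb F_p^*$. Take $(x,y)\mapsto(\tilde\alpha x,c\alpha_0y)$. Composition with this map sends $U(L,\xi)$ to $U(\tilde\alpha^{-1}L,\,c\,\xi\circ\alpha_0)$.

Both kinds preserve $U$, so they belong to $P(n)$. The lifts $\tilde\alpha$ are transitive on $X$, and the constant maps $s$ are transitive on each fibre $\{x\}\times\mathbb A$. Hence $P(n)$ is transitive.

By Lemma 2, the spaces $U(L,\xi)$ belong to distinct characters of the abelian group (a). An invariant subspace of $U$ is therefore the sum of its intersections with them. The maps (b) permute these spaces transitively. It remains to show that the stabilizer of $U(L,\xi)$ acts irreducibly on it.

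The affine maps $y\mapsto ry+v$, $r\in\mathbb F_p^*$, which preserve $\pi L$ act doubly transitively on $\pi L$. Each has a lift fixing $L$, and we choose $c=r^{-1}$. The resulting maps (b) leave the second coordinate unchanged and are doubly transitive on $L$. So they act irreducibly on the functions on $L$ with sum zero. ∎

*Proof of Theorem B.*

1. This follows from Lemma 4 and Section 3.2.

2. Counting the pairs $(L,\xi)$ gives
$$\frac{\operatorname{rank}E_n}{N}=\Big(1-\frac1p\Big)\Big(1-\frac1{p^2}\Big)=\frac{28800}{29791}>\frac{29}{30}.$$
Together with Lemma 4, this verifies the hypotheses of Theorem C. Adding the projections onto the spaces $U(L,\xi)$, we find that the entry of $E_n$ at $\big((x,y),(x',y')\big)$ is
$$\begin{cases}(1-p^{-1})(\delta_{yy'}-p^{-2})&\text{if }x=x',\\ p^{-3}\big(1-p\,1_D(y-y')\big)&\text{if $x\ne x'$ lie on a line of direction }D,\\ 0&\text{otherwise.}\end{cases}$$
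The first two expressions never vanish. So the entry is nonzero exactly when $x$ and $x'$ are equal or collinear. Since $\Gamma_n$ is connected, the graph of $E_n$ is connected, and Theorem C gives the assertion.

3. By Lemma 1, two points of $X$ lie on at most one line, and three pairwise collinear points lie on a common line. If $x\ne x'$ are collinear, a further point on another line through $x$ is therefore not collinear with $x'$. It follows that $(x,y)$ and $(x',y')$ have the same closed neighbourhood in the graph of $E_n$ exactly when $x=x'$.

   Hence $P(n)$ permutes the fibres $\{x\}\times\mathbb A$, and the induced action on $X$ preserves collinearity. The lines are the maximal sets of pairwise collinear points, so $P(n)$ acts through automorphisms of $\Gamma_n$. For large $n$, Lemma 3 shows that its number of orbits on unordered pairs from $X$ is at least
$$\frac{|X|^2}{2p^6n^\rho}=\frac{p^4n^\rho}{2p^6}=\frac N{2p^6}.$$
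It has at least as many orbits on unordered pairs from $\Omega$. Now apply (4). ∎

## 7 Proof of Theorem C

**Preliminaries.** Let $\mathcal S$ be the space of symmetric matrices commuting with $P$. Write
$$\tau=\tfrac1N\operatorname{tr},\qquad F=I-E,\qquad\theta=\tau(F)\in\big(0,\tfrac1{30}\big].$$
By transitivity, each $\eta\in\mathcal S$ has constant diagonal $\tau(\eta)$, and $|\eta|^2:=\tau(\eta^2)=\sum_b\eta_{ab}^2$ for every $a$.

The image of $E$ is absolutely irreducible and has larger dimension than the image of $F$. By Schur's lemma, each $\eta\in\mathcal S$ has the form
$$\eta=\eta_EE+F\eta F,\qquad\eta_E\in\mathbb R.\tag{5}$$

Write $g\in\mathcal S$ as $g=uI+h$, where $h$ has zero diagonal. Then (3) becomes
$$\beta(g)=(9u^2-u)I+(6u-1)h+h^2+4\,h\circ h.\tag{6}$$
Inequalities between matrices below refer to the positive semidefinite order.

**Existence.** Consider the nonempty compact convex set
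$$K=\{W\in\mathcal S\mid 0.3\,F\le W\le0.4\,F\}.$$
For $W\in K$ we have $W=FWF$. Define
$$t=\frac{\tau(W)}{1-\theta},\qquad h=W-tE,\qquad\sigma=|h|^2,\qquad u=\frac{1+\sqrt{1-36\sigma}}{18}.$$
Then $h$ has zero diagonal. Since $\theta/(1-\theta)\le1/29$, we have $t\le0.4/29$ and
$$\sigma=\tau(W^2)+(1-\theta)t^2\le\frac{0.16\,\theta}{1-\theta}\le\frac{0.16}{29}.$$
Consequently
$$0<t<0.014,\qquad\sigma<0.0056,\qquad0.105<u\le\tfrac19,\qquad9u^2-u+\sigma=0.\tag{7}$$

The matrix $Z=h+tI=W+tF$ is positive semidefinite with diagonal $t$. Hence
$$|h_{ab}|\le t\quad\text{for all }a,b.\tag{8}$$
The Schur product theorem gives $h\circ h=Z\circ Z-t^2I\ge-t^2I$. On the other hand, $h\circ h$ has nonnegative entries and row sums $\sigma$, so $h\circ h\le\sigma I$. Put
$$R=(1-8u)I-16\,h\circ h\in\mathcal S.$$
By (7) we have $1-8u-16\sigma=(12u-1)^2$ and $1-8u+16t^2<0.41^2$. So $R$ has a positive square root in $\mathcal S$, with
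$$(12u-1)I\le R^{1/2}\le0.41\,I.$$
By (5), this square root commutes with $F$. Define
$$T(W)=\tfrac12F\big((1-6u)I+R^{1/2}\big).$$
Then $3uF\le T(W)\le0.39\,F$, so $T$ maps $K$ continuously into itself. By Brouwer's theorem there is a $W\in K$ with $T(W)=W$. From now on $t,h,\sigma,u$ belong to this $W$, and $g=uI+h$.

Completing the square in (6) gives
$$4\beta(g)=\big(2h-(1-6u)I\big)^2-R.$$
On the image of $F$ we have $h=W=T(W)$, so the right side vanishes there. By (5), $\beta(g)$ is a multiple of $E$. By (6) and (7), $\tau(\beta(g))=9u^2-u+\sigma=0$. Hence $\beta(g)=0$.

Let $\lambda$ be the tensor of $V_g$. Since $g\ge(u-t)I$, the form $V_g$ is positive definite.

**Stability.** By Section 3.2, the scalar product of the tensors belonging to $uI+h$ and $u'I+h'$ is $3N\big(3uu'+\tau(hh')\big)$. Take a perturbation $vI+\eta\in\mathcal S$ with $\tau(\eta)=0$, and differentiate (6) in this direction. The derivative has diagonal entries $(18u-1)v+2\tau(h\eta)$. Its off-diagonal entries are those of
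$$6vh+(6u-1)\eta+h\eta+\eta h+8\,h\circ\eta .$$
So the form (2), divided by $3N$, equals
$$3(18u-1)v^2+12v\,\tau(h\eta)+(6u-1)|\eta|^2+2\tau(h\eta^2)+8\sum_bh_{ab}\eta_{ab}^2,\tag{9}$$
where $a$ is any index.

We bound the terms of (9) from below. Minimizing over $v$ and using Cauchy–Schwarz, the first two together are at least
$$-\frac{12\,\tau(h\eta)^2}{18u-1}\ge-\frac{12\sigma}{18u-1}|\eta|^2\ge-0.076\,|\eta|^2.$$
The third is at least $-0.37|\eta|^2$. By (8), the last is at least $-0.112|\eta|^2$.

For the fourth, note that $\tau(\eta)=0$ gives $(1-\theta)\eta_E=-\tau(F\eta)$. By Cauchy–Schwarz,
$$(1-\theta)\,\tau(E\eta^2)=\tau(F\eta)^2\le\theta\,\tau(F\eta^2).$$
Thus $\tau(E\eta^2)\le\theta|\eta|^2$ and $\tau(F\eta^2)\ge(1-\theta)|\eta|^2$. It follows that
$$\tau(h\eta^2)\ge0.3\,\tau(F\eta^2)-t\,\tau(E\eta^2)\ge0.289\,|\eta|^2.$$

Altogether (9) is at least
$$(0.578-0.076-0.37-0.112)\,|\eta|^2=0.02\,|\eta|^2 .$$
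If $\eta=0$ and $v\ne0$, it equals $3(18u-1)v^2>0$. So $\lambda$ is $(\mathbb Z_2\wr P)$-stable.

**The symmetry group.** The operator $\Lambda$ preserves the algebra $\mathcal D\cong\mathbb R^N$ of diagonal matrices and acts on it as $3uI+h$. Its eigenvalues there are at least $3u-t>0.3$. The orthogonal complement of $\mathcal D$ is spanned by the matrices $e_ae_b^T+e_be_a^T$, $a\ne b$. These are eigenvectors with eigenvalues $2h_{ab}$, of modulus less than $0.028$ by (8). So $\mathcal D$ is a spectral subspace of $\Lambda$.

Conjugation by an element of $G_\lambda$ commutes with $\Lambda$. It therefore preserves $\mathcal D$ and permutes its minimal idempotents, so the element is a signed permutation. The underlying permutation commutes with $h$. It then commutes with $E$, which is the spectral projection of $h$ for the eigenvalue $-t$. Hence $G_\lambda\subset\mathbb Z_2\wr P$. The reverse inclusion holds because $g\in\mathcal S$.

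**Full interaction.** Suppose that $V_g$ splits along a nontrivial orthogonal decomposition, and let $\Pi$ be the projection onto one summand. Every matrix in the image of $\Lambda$ commutes with $\Pi$. This image contains $\mathcal D$, so $\Pi$ is diagonal. Then $h$ is block diagonal for a nontrivial partition of the coordinates. The same holds for $E$, which is a polynomial in $h$. So the graph of $E$ is disconnected. ∎

## 8 Optimality of the new series

We now show that a large number of invariants does rule out stability, once it is measured against $N$.

**Theorem D.** *Let $G\subset O(N)$ be a closed irreducible subgroup, and let $e\in\{1,2,4\}$ be the real dimension of its commutant. If there is a weakly $G$-stable fixed point, then*
$$I_4(G)\le\tfrac92\,eN .$$
*In particular $I_4(G)\le18N$, and $I_4(G)\le\frac92N$ if $G$ is absolutely irreducible.*

*Proof.* Let $\lambda$ be the fixed point. We first recall the known bound on its norm, which Rychkov and Stergiou [9] proved without any symmetry assumption. By irreducibility, $\lambda_{ijkk}=z\delta_{ij}$ for some real $z$. Contracting two pairs of indices in (1) gives $zN=z^2N+2\operatorname{tr}\Lambda^2$. Hence
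$$\operatorname{tr}\Lambda^2=\tfrac12Nz(1-z)\le\tfrac18N.$$

Let $Y$ be the sum of the eigenspaces of $\Lambda$ with eigenvalue at least $\frac16$. It is a $G$-module, and $\dim Y\le36\operatorname{tr}\Lambda^2\le\frac92N$.

Let $0\ne\mu\in\mathcal Q^G$, and suppose that $M$ vanishes on $Y$. Take an orthonormal eigenbasis $S_\alpha$ of $\Lambda$, with eigenvalues $\ell_\alpha$. Then
$$\operatorname{tr}(\Lambda M^2)=\sum_\alpha\ell_\alpha\|MS_\alpha\|^2<\tfrac16\operatorname{tr}M^2 .$$
By (2), this contradicts weak stability. So $\mu\mapsto M|_Y$ embeds $\mathcal Q^G$ into
$$\operatorname{Hom}_G(Y,\operatorname{End}\mathbb R^N)\cong\operatorname{Hom}_G(Y\otimes\mathbb R^N,\mathbb R^N).$$
The dimension of this space is $e$ times the multiplicity of $\mathbb R^N$ in $Y\otimes\mathbb R^N$. Comparing dimensions, this multiplicity is at most $\dim Y$. ∎

**Corollary.** *Consider all dimensions up to $N$. Let $a(N)$ be the largest value of $I_4(G)$ for an irreducible group $G$ with a $G$-stable fixed point. Let $a_*(N)$ be the largest value of $I_4(G_\lambda)$ for a stable, fully interacting fixed point with irreducible symmetry group. There is a constant $c>0$ such that*
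$$cN\le a_*(N)\le a(N)\le18N\qquad\text{for all }N\ge1.$$

*Proof.* The upper bound is Theorem D. For large $N$ the lower bound follows from Theorem B, since consecutive dimensions $p^4n^\rho$ have ratio tending to $1$. The Ising fixed point $\lambda=\frac13$ in dimension one gives $a_*(N)\ge1$. This covers the remaining $N$ after decreasing $c$. ∎

## 9 Remarks on further series

The dimensions in Theorem B are very large. Theorem C also gives much smaller examples. For integers $q_1,\dots,q_r\ge3$ let
$$E=\bigotimes_{i=1}^r\Big(I-\frac1{q_i}\mathbf 1\mathbf 1^T\Big),\qquad N=q_1\cdots q_r ,$$
where $\mathbf 1$ is the all-ones vector of length $q_i$. The group $S_{q_1}\times\dots\times S_{q_r}$ is transitive and acts absolutely irreducibly on the image of $E$. If two indices differ exactly in the positions $i\in B$, the corresponding entry of $E$ is
$$\prod_{i=1}^r\Big(1-\frac1{q_i}\Big)\prod_{i\in B}\frac{-1}{q_i-1}\ne0 .$$
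So Theorem C gives a stable, fully interacting fixed point whenever $\prod_i(1-1/q_i)\ge\frac{29}{30}$. By (4), $I_4(G_\lambda)$ is at least the number of distinct entries of $E$. It is at most the number of orbits on pairs of any subgroup of $P$. Two cases are worth recording.

1. For $q_1=\dots=q_r=q\ge30r$ there are $r+1$ distinct entries, and $S_q\wr S_r\subset P$ has $r+1$ orbits on pairs. Hence $I_4(G_\lambda)=r+1$, and **every value $I_4\ge2$ occurs**.
2. For $(q_1,q_2)=(59,60)$ the product equals $\frac{29}{30}$. There are four distinct entries and four orbits. So (IDC) already fails for $N=3540$.

The bound of Theorem D does not follow from irreducibility alone. Index the coordinates by $\mathbb F_2^k$, so that $N=2^k$, and let $G$ be generated by the translations and the sign changes given by characters. This group is absolutely irreducible. Its quartic invariants are spanned by the orbit sums of the monomials $\phi_a\phi_b\phi_c\phi_d$ with $a+b+c+d=0$, and there are $(N+1)(N+2)/6$ such sums.

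All our statements concern the one-loop equation. At the fixed points of Theorem C, the derivative $D\beta$ is invertible on $\mathcal Q^{G_\lambda}$. Each of them therefore continues uniquely, within this space, to a formal power series in $\varepsilon$ solving the higher-loop equations. We make no claim about $\varepsilon=1$. We have also not determined the smallest dimension in which (IDC) fails, or the best constants in the Corollary.

## References

[1] E. Brézin, J. C. Le Guillou, J. Zinn-Justin, *Discussion of critical phenomena for general n-vector models*, Phys. Rev. B 10 (1974), 892.

[2] I. E. Dzyaloshinskii, *Character of phase transitions to a helical or sinusoidal state in magnetic materials*, Sov. Phys. JETP 45 (1977), 1014.

[3] G. Grinstein, D. Mukamel, *Stable fixed points in models with many coupling constants*, Phys. Rev. B 27 (1983), 423.

[4] M. Kotani, T. Sunada, *Standard realizations of crystal lattices via harmonic maps*, Trans. Amer. Math. Soc. 353 (2001), 1–20.

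[5] L. Michel, *Renormalization-group fixed points of general n-vector models*, Phys. Rev. B 29 (1984), 2777.

[6] L. Michel, *The symmetry and renormalization group fixed points of quartic Hamiltonians*, in: Symmetries in Particle Physics, Plenum, 1984.

[7] H. Osborn, A. Stergiou, *Seeking fixed points in multiple coupling scalar theories in the ε expansion*, JHEP 05 (2018), 051; arXiv:1707.06165.

[8] J. Rong, S. Rychkov, *Classifying irreducible fixed points of five scalar fields in perturbation theory*, arXiv:2306.09419.

[9] S. Rychkov, A. Stergiou, *General properties of multiscalar RG flows in d = 4 − ε*, SciPost Phys. 6 (2019), 008; arXiv:1810.10541.

[10] J.-C. Toledano, L. Michel, P. Toledano, E. Brézin, *Renormalization-group study of the fixed points and of their stability for phase transitions with four-component order parameters*, Phys. Rev. B 31 (1985), 7171.

[11] D. J. Wallace, R. K. P. Zia, *Gradient flow and the renormalization group*, Phys. Lett. A 48 (1974), 325.
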